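\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\mathbf e}
\newcommand{\indic}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\title[Optimal fractal uncertainty exponents]{Optimal fractal uncertainty exponents\\
and spectral gaps for open quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyatlov and Jin proved that a quantum open baker's map with base $M$ has a spectral gap of size $\beta>\max(0,\frac12-\delta)$, where $\beta$ is the fractal uncertainty exponent of a Cantor set of dimension $\delta$. We determine how small $\beta$ can be, for every $\delta\in(0,1)$. For $\delta\le\frac12$ the least value of $\beta-(\frac12-\delta)$ is comparable to $M^{4\delta-2}/\log M$. For $\delta>\frac12$ the least value of $\beta$ is $\exp(-M^{2\delta-1+o(1)})$. The previous lower bounds had $M^{-8}$ in place of $M^{4\delta-2}$ and $\frac{\delta}{1-\delta}$ in place of $2\delta-1$.
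\end{abstract}

\maketitle
\addtocounter{section}{1}

Quantum open baker's maps are matrices whose eigenvalues model the resonances of a chaotic scattering system. Dyatlov--Jin~\cite{DJ17} showed that they always have a spectral gap larger than both zero and the pressure bound, by reducing the question to an uncertainty principle for Cantor sets. This paper finds the size of the gap that this uncertainty principle guarantees.

Fix a base $M$ and an alphabet $\mathcal A\subset\{0,\dots,M-1\}$ with $1<|\mathcal A|<M$. Throughout we write
$$
L:=|\mathcal A|,\qquad \delta:=\frac{\log L}{\log M},\qquad t:=\frac{L^2}{M}=M^{2\delta-1}.
$$
Let $\e(x):=e^{2\pi ix}$. For $N=M^k$, the unitary Fourier transform on $\ell^2_N=\ell^2(\Z_N)$ is
$\mathcal F_Nu(\xi)=N^{-1/2}\sum_x\e(-x\xi/N)u(x)$. Given $\chi\in C_0^\infty((0,1);[0,1])$, the quantum open baker's map is
$$
B_N=\mathcal F_N^*\bigoplus_{a=0}^{M-1}\indic_{\mathcal A}(a)\,\chi_{N/M}\mathcal F_{N/M}\chi_{N/M},
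$$
where $\chi_{N/M}$ multiplies the $j$-th coordinate by $\chi(jM/N)$. Define
$$
\mathcal C_k:=\Big\{\sum_{j=0}^{k-1}a_jM^j\colon a_j\in\mathcal A\Big\},\qquad
r_k:=\|\indic_{\mathcal C_k}\mathcal F_N\indic_{\mathcal C_k}\|_{\ell^2_N\to\ell^2_N}.
$$
By \cite[Theorem~2 and Proposition~3.3]{DJ17}, the \emph{fractal uncertainty exponent}
\begin{equation}\label{e:beta}
\beta=\beta(M,\mathcal A):=\lim_{k\to\infty}\frac{-\log r_k}{k\log M}=\sup_{k\ge1}\frac{-\log r_k}{k\log M}
\end{equation}
exists, exceeds $\max(0,\frac12-\delta)$, and satisfies for every $\chi$
\begin{equation}\label{e:gap}
\limsup_{k\to\infty}\max\{|\lambda|\colon\lambda\in\Sp(B_N)\}\le M^{-\beta}.
\end{equation}
The quantitative bounds of \cite[Corollaries~3.5 and~3.7]{DJ17} are
\begin{equation}\label{e:old}
\beta\ge\frac12-\delta+\frac{c}{M^8\log M},\qquad
\beta\ge\exp\big(-M^{\frac{\delta}{1-\delta}+o(1)}\big).
\end{equation}

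\subsection{The size of the gap}

Let $\beta_{\min}(M,L)$ be the minimum of $\beta(M,\mathcal A)$ over all alphabets with $L$ elements. Our main result replaces both powers of $M$ in~\eqref{e:old} by the optimal ones.

\begin{theo}[Optimal exponents]\label{t:main}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item If $\delta\le\frac12$, then
\begin{equation}\label{e:main-1}
10^{-8}\,\frac{M^{4\delta-2}}{\log M}\ \le\ \beta_{\min}(M,L)-\Big(\frac12-\delta\Big)\ \le\ C\,\frac{M^{4\delta-2}}{\log M}.
\end{equation}
\item If $\varepsilon>0$, $\frac12\le\delta\le1-\varepsilon$, and $M$ is large enough depending only on $\varepsilon$, then
\begin{equation}\label{e:main-2}
\exp\big(-M^{2\delta-1+\varepsilon}\big)\ \le\ \beta_{\min}(M,L)\ \le\ C\exp\big(-\tfrac14M^{2\delta-1}\big).
\end{equation}
\end{enumerate}
\end{theo}

Thus for every alphabet and every cutoff, the left-hand side of~\eqref{e:gap} is at most
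$$
M^{\delta-\frac12}\exp\big(-10^{-8}M^{4\delta-2}\big)\quad\text{in case (1)},\qquad
1-\exp\big(-M^{2\delta-1+\varepsilon}\big)\quad\text{in case (2)}.
$$

The main new content is the two lower bounds. The upper bounds come from the alphabet $\{0,\dots,L-1\}$, and the one in~\eqref{e:main-2} is essentially due to Kangabire~\cite{Ka}. For this alphabet each digit is confined to a rectangle of area $t$ in phase space. When $t$ is small, the oscillation of the Fourier kernel over the rectangle causes a loss of order $t^2$. When $t$ is large, a Gaussian fits in the rectangle up to an error $e^{-ct}$. Theorem~\ref{t:main} says that no arithmetic structure in the alphabet allows much better concentration.

The lower bound in~\eqref{e:main-2} follows from an estimate for a fixed number of digits:

\begin{theo}[Uncertainty principle with $k$ digits]\label{t:digits}
Let $k\ge2$ and $\varepsilon>0$. If $\frac12\le\delta\le1-\varepsilon$ and $M$ is large enough depending only on $k,\varepsilon$, then
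$$
r_k\le1-\exp\big(-M^{\frac{k}{k-1}(2\delta-1)+\varepsilon}\big).
$$
\end{theo}

The exponent $\frac k{k-1}(2\delta-1)$ is optimal for every $k$, see Proposition~\ref{l:sharp-k}. In particular, no single value of $k$ gives~\eqref{e:main-2}.

Two questions remain open. The first is whether the factor $M^\varepsilon$ in~\eqref{e:main-2} can be replaced by a constant for fixed $\delta>\frac12$. The second is whether some eigenvalues of $B_N$ come as close to the unit circle, or to the pressure bound, as Theorem~\ref{t:main} allows. Our optimality statements concern the exponent $\beta$, and we prove no lower bound on the spectral radius.

\subsection{Outline of the proofs}

For $\delta\le\frac12$ (\S\ref{s:pressure}) we show that if one digit gives too small a gain, then most of $\mathcal A$ lies in a residue class modulo some $q\ge\sqrt M$. The second digit then supplies the gain.

For $\delta\ge\frac12$, suppose that $u$ is supported on $\mathcal C_k$ and $|\mathcal F_Nu|\le\exp(-M^\kappa)$ outside $\mathcal C_k$. Measure scales logarithmically, so that each digit has length~1. In each digit, $u$ has holes on a set of scales of length about $1-\delta$. In~\S\ref{s:measures} we show that holes at one scale force the essential support of $\mathcal F_Nu$ to be nearly full on an interval of scales of length $\kappa$. The proof counts linearly independent time-frequency translates, and it needs no regularity of the alphabet. In~\S\ref{s:zero} we make these intervals of scales the same for many frequencies at once. Since $\mathcal C_k$ can be nearly full only on a fraction $\delta$ of the scales, we get in the limit of many digits $(1-\delta)+\kappa\le\delta$.

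\subsection{Related results}

At $\delta=\frac12$ the estimate~\eqref{e:main-1} was already known, by \cite[Propositions~3.12 and~3.17]{DJ17}. For $\delta<\frac12$ the upper bound in~\cite{DJ17} has $M^{2\delta-1}$ in place of $M^{4\delta-2}$. For $\delta>\frac12$, Dyatlov~\cite[Conjecture~4.4]{Dy} conjectured that $\beta$ can be arbitrarily small. Hu~\cite{Hu} proved this, see also Edwin~\cite{Ed}, and Kangabire~\cite{Ka} showed that $\beta\le170\exp(-\frac\pi4M^{2\delta-1})$ for interval alphabets and large $M$. To our knowledge, \eqref{e:old} were the best lower bounds valid for all alphabets at fixed $\delta\ne\frac12$.

Bourgain--Dyatlov~\cite{BD} and Dyatlov--Jin~\cite{DJ18} proved fractal uncertainty principles for Ahlfors--David regular sets, and Jin--Zhang~\cite{JZ} made the exponent of~\cite{BD} explicit. These results also give gaps when $N$ is not a power of $M$. The regularity constant of a Cantor set can be a power of $M$, and the resulting bounds on $\beta_{\min}$ do not improve~\eqref{e:old}. Cohen--Dyatlov~\cite{CD} recently obtained a universal gap for hyperbolic surfaces with $\delta=\frac12$. Their argument uses a nonlinearity of the phase which the Fourier transform does not have. Random alphabets were studied by Eswarathasan--Han~\cite{EH}, and alphabets with the largest possible exponent by Lai--Shi~\cite{LS}. For Cantor sets in higher dimensions see~\cite{Co,JZZ,LZ}.

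The bound~\eqref{e:main-2} resembles Nazarov's uncertainty principle~\cite{Na} for sets $X,Y\subset\mathbb R$ of finite measure, whose constant is $Ce^{C|X||Y|}$. That inequality fails on cyclic groups because of subgroups, and we do not use it. The idea of comparing the number of independent translates of a function with a Hilbert--Schmidt norm goes back to Amrein--Berthier~\cite{AB}.

\smallskip\noindent\textbf{Notation.}
We put $\T=\mathbb R/\Z$, $B(x,\rho)=[x-\rho,x+\rho]$, $x_+=\max(x,0)$, and $\|x\|_\T=\dist(x,\Z)$. Fourier transforms on $\mathbb R$ and $\T$ use the kernel $\e(-x\xi)$. We write $|X|$ for the cardinality of a finite set and for the measure of a subset of $\mathbb R$ or $\T$. A set is \emph{$\rho$-separated} if distinct elements differ by at least $\rho$.

\section{The gain over the pressure bound}\label{s:pressure}

This section proves the lower bound in~\eqref{e:main-1}, so we assume $t\le1$. Let $D_k$ be the difference of two independent uniformly distributed elements of $\mathcal C_k\subset\Z$, and let $D_k'$ be an independent copy of $D_k$. Put
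$$
\Theta_k:=\big(\E\|D_kD_k'/M^k\|_\T^2\big)^{1/2}.
$$
With $\mathcal T=\indic_{\mathcal C_k}\mathcal F_N\indic_{\mathcal C_k}$, the inequality $\cos2\pi y\le1-8\|y\|_\T^2$ gives
$$
r_k^4\le\tr\big((\mathcal T^*\mathcal T)^2\big)=t^{2k}\,\E\cos(2\pi D_kD_k'/N)\le t^{2k}\exp(-8\Theta_k^2).
$$
Taking $k=1,2$ in~\eqref{e:beta}, we get
\begin{equation}\label{e:fourth}
\beta\ge\frac12-\delta+\frac{\max(\Theta_1,\Theta_2)^2}{\log M}.
\end{equation}
We abbreviate $d=D_1$, $d'=D_1'$. Note that $d$ lies in any given residue class modulo $M$ with probability at most $1/L$.

\begin{lemm}\label{l:structure}
If $\Theta_1\le t/2000$, then $M$ has a divisor $q\ge\sqrt M$ such that $\mathbb P(q\mid d)\ge0.95$.
\end{lemm}

\begin{proof}
For $x\in\Z_M$ put
$$
\rho(x):=\big(\E\|xd/M\|_\T^2\big)^{1/2},\qquad
\varphi(x):=\E\,\e(xd/M)=\Big|\frac1L\sum_{a\in\mathcal A}\e(ax/M)\Big|^2.
$$
The function $\rho$ is even and subadditive. Also $\varphi\ge1-2\pi^2\rho^2$, and $\sum_x\varphi(x)=M/L$ by Parseval's identity. The set $\mathcal B:=\{\rho\le t/400\}$ is symmetric and contains $0$. Since $\E\rho(d')^2=\Theta_1^2$, Chebyshev's inequality gives $\mathbb P(d'\bmod M\in\mathcal B)\ge0.96$. Hence $|\mathcal B|\ge0.96L$.

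Let $n:=\lceil3/t\rceil\le4/t$, and let $\mathcal B'$ be the set of sums of $3n$ elements of $\mathcal B$. On $\mathcal B'$ we have $\rho\le0.03$ and so $\varphi\ge0.95$. Therefore
\begin{equation}\label{e:small-ball}
|\mathcal B'|\le2M/L<n|\mathcal B|.
\end{equation}
We claim that $\mathcal B'$ is the subgroup generated by $\mathcal B$. If not, the word length with respect to $\mathcal B$ takes all the values $1,\dots,3n$. Choose $x_j$ of length $3j-2$ for $j=1,\dots,n$. The sets $x_j+\mathcal B$ are then disjoint and contained in $\mathcal B'$, contradicting~\eqref{e:small-ball}.

So $\mathcal B'=q_1\Z/M\Z$ for a divisor $q_1$ of $M$, and $\mathbb P(q_1\mid d)\ge0.96$. The average of $\varphi$ over $\mathcal B'$ equals the probability that $M/q_1$ divides $d$, and this average is at least $0.95$. Take $q=\max(q_1,M/q_1)$.
\end{proof}

\begin{prop}\label{l:pressure}
If $t\le1$, then $\beta\ge\frac12-\delta+10^{-8}t^2/\log M$.
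\end{prop}

\begin{proof}
By~\eqref{e:fourth} it suffices to show that $\max(\Theta_1,\Theta_2)\ge t/6000$. We may assume $\Theta_1\le t/2000$. Take $q$ from Lemma~\ref{l:structure} and put $\sigma:=\sqrt t/20$. At most $4\sigma M/q\le L/5$ nonzero multiples $y$ of $q$ in $(-M,M)$ satisfy $|y|/M\notin[\sigma,1-\sigma]$. Since $\mathbb P(d=0)\le\frac12$, we obtain
$$
\mathbb P\big(|d|/M\in[\sigma,1-\sigma]\big)\ge0.95-\tfrac12-\tfrac15=\tfrac14.
$$
If both $|d|/M$ and $|d'|/M$ lie in $[\sigma,1-\sigma]$, then $\|dd'/M^2\|_\T\ge\sigma^2$. Thus
$$
\big(\E\|dd'/M^2\|_\T^2\big)^{1/2}\ge\sigma^2/4=t/1600.
$$
Write $D_2=d_0+Md_1$ and $D_2'=d_0'+Md_1'$ using four independent copies of $d$. Then
$$
\frac{D_2D_2'}{M^2}\equiv\frac{d_0d_0'}{M^2}+\frac{d_0d_1'}M+\frac{d_1d_0'}M\pmod 1.
$$
The triangle inequality gives $t/1600\le\Theta_2+2\Theta_1$, which is enough.
\end{proof}

\section{Fourier coefficients of measures with small support}\label{s:measures}

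This section contains the analytic part of Theorem~\ref{t:digits}. It shows that if a measure has small support and one Fourier coefficient which is not too small, then it has many such coefficients, spread out at many scales.

\begin{prop}\label{l:many-scales}
There is an absolute integer constant $K\ge2$ such that the following holds for every $m\in\mathbb N$ and all $M$ large enough depending on $m$. Put $R:=\lfloor M^{1/m}\rfloor$ and let $\Lambda$ be an integer with $R\le\Lambda\le M^4$. Let $\mu$ be a complex measure on $\T$ of total variation at most $1$, supported in a union of $L=M^\delta$ arcs of length $1/M$, with $|\hat\mu(0)|\ge e^{-\Lambda}$. Then for at least $(1-\delta)m-1$ indices $i\in\{0,\dots,m-1\}$, the set
\begin{equation}\label{e:window}
\big\{\xi\in\Z\colon|\xi|\le K^m\Lambda R^{i+1},\ |\hat\mu(\xi)|\ge\exp(-K^m\Lambda)\big\}
\end{equation}
has an $R^i$-separated subset with at least $\Lambda R^{-3}$ elements.
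\end{prop}

\subsection{Two standard lemmas}

The first is a version of Cartan's minimum modulus estimate.

\begin{lemm}\label{l:cartan}
There is an absolute constant $C_0$ with the following property. Let $A\ge3$ and let $\psi$ be an entire function with $|\psi|\le e^A$ on $\{|z|\le8\}$ and $\max_{[-1,1]}|\psi|\ge e^{-A}$. Then there is a set $S\subset[-1,1]$ of measure at least $1$ such that
$$
|\psi(x)|\ge e^{-C_0A},\qquad\Big|\frac{\psi(x+y)}{\psi(x)}-1\Big|\le\frac1{10}
\qquad\text{for }x\in S,\ |y|\le\frac1{C_0A\log A}.
$$
\end{lemm}

\begin{proof}
Take $z_0\in[-1,1]$ with $|\psi(z_0)|\ge e^{-A}$, and let $z_1,\dots,z_n$ be the zeros of $\psi$ in $\{|z|\le3\}$. Jensen's formula on $\{|z-z_0|\le7\}$ gives $n\log\frac74\le2A$, so $n\le4A$. Write $\psi(z)=\psi_1(z)\prod_{\nu=1}^n(z-z_\nu)$. By the maximum principle $|\psi_1|\le e^A$ on $\{|z|\le8\}$, and $|\psi_1(z_0)|\ge e^{-7A}$. Harnack's inequality and the gradient estimate for the nonnegative harmonic function $A-\log|\psi_1|$ on $\{|z|<3\}$ give
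$$
\big|\log|\psi_1|\big|+|\psi_1'/\psi_1|\le CA\quad\text{on }\{|z|\le2\}.
$$
Remove from $[-1,1]$ the points within $1/(100A)$ of the real part of one of these zeros. They have measure at most $0.08$. On the remaining set, the nonnegative functions $\sum_\nu\log(4/|x-z_\nu|)$ and $\sum_\nu|x-z_\nu|^{-1}$ have integrals at most $CA$ and $CA\log A$. By Chebyshev's inequality they are at most $C'A$ and $C'A\log A$ on a set $S$ of measure at least $1$. The first bound gives the lower bound on $|\psi|$. The second controls the ratio
$$
\frac{\psi(x+y)}{\psi(x)}=\frac{\psi_1(x+y)}{\psi_1(x)}\prod_{\nu=1}^n\Big(1+\frac y{x-z_\nu}\Big).\qedhere
$$
\end{proof}

\begin{lemm}\label{l:dimension}
Let $X\subset\T$ be measurable and $Y\subset\Z$ be finite. There is a subspace $V\subset L^2(\T)$ with $\dim V\le4|X||Y|$ such that
$$
\dist(g,V)\le2\|g\|_{L^2(\T\setminus X)}+2\|\hat g\|_{\ell^2(\Z\setminus Y)}\quad\text{for all }g\in L^2(\T).
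$$
\end{lemm}

\begin{proof}
Let $\mathcal T$ be the projection onto frequencies in $Y$ followed by multiplication by $\indic_X$. Its squared Hilbert--Schmidt norm is $|X||Y|$. Hence $\mathcal T=\mathcal T_1+\mathcal T_2$, where $\mathcal T_1$ has rank at most $4|X||Y|$ and $\|\mathcal T_2\|\le\frac12$. Let $V$ be the range of $(I-\mathcal T_2)^{-1}\mathcal T_1$, and use the identity
$g=(I-\mathcal T_2)^{-1}\big(\mathcal T_1g+(g-\mathcal Tg)\big)$.
\end{proof}

We fix from now on the constants
$$
C_1:=110C_0,\qquad K:=\lceil2C_1\rceil+2.
$$

\subsection{Gap scales}

Let $\mu$ be as in Proposition~\ref{l:many-scales}. For $0\le i\le m$ put $\ell_i:=K^i\Lambda$. Let $G_i$ be the density of the sum of $\ell_i$ independent random variables, each uniform on $B(0,1/(2\ell_iR^i))$. Then $G_i$ is supported in $B(0,R^{-i}/2)$ and
$|\hat G_i(\zeta)|\le\min\big(1,(\ell_iR^i/(\pi|\zeta|))^{\ell_i}\big)$. It follows that
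\begin{equation}\label{e:tails}
\int_{|\zeta|>\ell_iR^i}|\hat G_i(\zeta)|\,d\zeta\le4R^i\pi^{-\ell_i},\qquad
\sum_{\xi\in\Z,\ |\xi|>\ell_iR^i}|\hat G_i(\xi)|\le4R^i\pi^{-\ell_i}.
\end{equation}
Since $\ell_i\ge R$, any fixed power of $M\ell_i$ is at most $e^{\ell_i/10}$ for large $M$. We use this without further comment.

Define continuous $1$-periodic functions on $\mathbb R$ by
$$
f_i:=G_i*G_{i+1}*\dots*G_m*\mu,\qquad\|f_i\|_{L^1(\T)}\le1.
$$
An \emph{$i$-arc} is one of the arcs $[aR^{-i},(a+1)R^{-i}]\subset\T$ with $a\in\Z$. We call it \emph{active} if $|f_i|\ge e^{-\ell_i}$ somewhere on it. Let $n_i$ be the number of active $i$-arcs. Then
\begin{equation}\label{e:counts}
n_0=1,\qquad n_m\le4L,\qquad n_{i+1}\ge n_i/3.
\end{equation}
The first statement holds because $\int_\T f_0=\hat\mu(0)$. The second holds because $f_m$ is supported in $L$ arcs of length at most $2R^{-m}$. For the third, $f_i=G_i*f_{i+1}$ shows that every active $i$-arc is within $R^{-i}/2$ of an active $(i+1)$-arc, and an $(i+1)$-arc is this close to at most three $i$-arcs.

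We call $i\in\{0,\dots,m-1\}$ a \emph{gap scale} if $n_{i+1}\le Rn_i/100$. If there are $\gamma$ gap scales, then~\eqref{e:counts} gives, for large $M$,
$$
100^{-m}R^{m-\gamma}\le n_m\le4M^\delta\le8R^{\delta m}.
$$
Hence $\gamma\ge(1-\delta)m-1$. Proposition~\ref{l:many-scales} therefore follows from

\begin{lemm}\label{l:key}
If $i$ is a gap scale, then the set~\eqref{e:window} has an $R^i$-separated subset with at least $\Lambda R^{-3}$ elements.
\end{lemm}

\subsection{Proof of Lemma~\ref{l:key}}

Write $Q:=R^i$, $\ell:=\ell_i$, $n:=n_i$, and $f:=f_{i+1}$. Let $X$ be the union of the active $(i+1)$-arcs, and let
$$
Y:=\{\xi\in\Z\colon|\xi|\le K\ell RQ,\ |\hat\mu(\xi)|\ge e^{-K\ell}\}.
$$
This is a subset of~\eqref{e:window}. By the definition of a gap scale and by~\eqref{e:tails},
\begin{equation}\label{e:concentrated}
|X|\le\frac n{100Q},\qquad|f|\le e^{-K\ell}\ \text{ on }\T\setminus X,\qquad\sum_{\xi\notin Y}|\hat f(\xi)|\le e^{-K\ell/2}.
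\end{equation}
We will show that small time-frequency translates of $f$ are not all close to a space of small dimension. Lemma~\ref{l:dimension} will then force $Y$ to be large.

\smallskip\noindent\emph{Step 1: isolated pieces of $f$.}
In each active $i$-arc choose a point $x_j\in[0,1]$ with $|f_i(x_j)|\ge e^{-\ell}$, where $j=1,\dots,n$. Lift the arcs periodically to $\mathbb R$, and let $\widetilde X$ be the lift of $X$. An interval of length $4/Q$ meets at most six lifted $i$-arcs, so
$\sum_j|\widetilde X\cap B(x_j,2/Q)|\le6|X|$. Thus at least $n/2$ indices $j$ satisfy $|\widetilde X\cap B(x_j,2/Q)|\le1/(8Q)$. We keep only these indices.

For such $j$, each of the intervals $x_j+[-2/Q,-1/Q]$ and $x_j+[1/Q,2/Q]$ contains an inactive $(i+1)$-arc. Let $I_j\subset\mathbb R$ be the interval between the midpoints of these two arcs. With $W:=2RQ$ we have
\begin{equation}\label{e:isolated}
B(x_j,1/Q)\subset I_j\subset B(x_j,2/Q),\qquad|f|\le e^{-K\ell}\ \text{ within distance }1/W\text{ of }\partial I_j.
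\end{equation}

Put $P:=\lceil Q/R\rceil$ and cut $\T$ into $100P$ equal arcs, numbered consecutively. Each contains $x_j$ for at most $R$ indices $j$. So at least $n/(2R)$ of them contain one of the points we kept, and at least $n/(200R)$ of those have the same number modulo $100$. Choose one such point in each of the latter. This gives a set $\mathcal J$ of indices with $|\mathcal J|\ge n/(200R)$, a number $x_*$, and \emph{distinct} residues $\nu_j\in\Z_P$, such that $\|x_j-x_*-\nu_j/P\|_\T\le1/(100P)$. Therefore
\begin{equation}\label{e:near-grid}
\big|\e(b(x_j-x_*))-\e(b\nu_j/P)\big|\le\tfrac1{10}\qquad\text{for }j\in\mathcal J,\ b=0,\dots,P-1.
\end{equation}

\smallskip\noindent\emph{Step 2: Fourier transforms of the pieces.}
For $j\in\mathcal J$ consider the entire function
$$
F_j(\zeta):=\int_{I_j}f(x)\,\e(-\zeta(x-x_j))\,dx,\qquad|F_j(\zeta)|\le4e^{4\pi|\operatorname{Im}\zeta|/Q}.
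$$
Since $G_i(x_j-\cdot)$ is supported in $I_j$, Fourier inversion gives $f_i(x_j)=\int_{\mathbb R}F_j\hat G_i\,d\zeta$. By~\eqref{e:tails},
$$
e^{-\ell}\le2\ell Q\max_{[-\ell Q,\ell Q]}|F_j|+16Q\pi^{-\ell},
$$
so the maximum is at least $e^{-2\ell}$. Apply Lemma~\ref{l:cartan} to $\psi(z)=F_j(\ell Qz)$ with $A=110\ell$. We have $P-1\le Q/R$, and $R\ge C_1\log(110\ell)$ for large $M$. We thus get a set $S_j\subset[-\ell Q,\ell Q]$ of measure at least $\ell Q$ such that
\begin{equation}\label{e:good}
|F_j(\zeta)|\ge e^{-C_1\ell},\qquad\Big|\frac{F_j(\zeta-b)}{F_j(\zeta)}-1\Big|\le\frac1{10}\qquad\text{for }\zeta\in S_j,\ b=0,\dots,P-1.
\end{equation}
Put $T:=\lceil\ell/R\rceil$, so that $TW\ge2\ell Q$, and let $\zeta_p:=\zeta_0+pW$ for $p=0,\dots,T-1$. Averaging over $\zeta_0\in[-\ell Q,-\ell Q+W]$, we can choose $\zeta_0$ so that
\begin{equation}\label{e:pairs}
\mathcal R:=\{(j,p)\colon j\in\mathcal J,\ \zeta_p\in S_j\}\quad\text{satisfies}\quad|\mathcal R|\ge\frac{|\mathcal J|\,\ell Q}{W}\ge\frac{n\ell}{400R^2}.
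\end{equation}

\smallskip\noindent\emph{Step 3: the translates.}
For $0\le a<T$ and $0\le b<P$, put $y_a:=a/(TW)\in[0,1/W)$ and
$$
g_{ab}(x):=\e(\zeta_0y_a)\,\e\big(b(x-y_a-x_*)\big)f(x-y_a)\ \in L^2(\T).
$$
For $(j,p)\in\mathcal R$ define the linear functional
$$
\Phi_{jp}(g):=\frac1{F_j(\zeta_p)}\int_{I_j}g(x)\,\e(-\zeta_p(x-x_j))\,dx.
$$
Its norm on $L^2(\T)$ is at most $4e^{C_1\ell}$. A change of variables gives
$$
\Phi_{jp}(g_{ab})=\frac{\e(-pa/T)\,\e(b(x_j-x_*))}{F_j(\zeta_p)}\int_{I_j-y_a}f(x)\,\e\big(-(\zeta_p-b)(x-x_j)\big)\,dx.
$$
By~\eqref{e:isolated}, the last integral differs from $F_j(\zeta_p-b)$ by at most $e^{-K\ell}$. Together with~\eqref{e:near-grid} and~\eqref{e:good}, this gives
\begin{equation}\label{e:near-characters}
|\Phi_{jp}(g_{ab})-U_{jp,ab}|\le\tfrac14,\qquad U_{jp,ab}:=\e(-pa/T)\,\e(b\nu_j/P).
\end{equation}
The rows of the matrix $U$ are distinct characters of $\Z_T\times\Z_P$, so $UU^*=TP\cdot I$.

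\smallskip\noindent\emph{Step 4: counting dimensions.}
Let $V$ be given by Lemma~\ref{l:dimension} for the sets
$$
X':=X+[0,1/W],\qquad Y':=Y+\{0,\dots,P-1\}.
$$
Since $X$ is a union of arcs of length $2/W$, we have $|X'|\le n/Q$. By~\eqref{e:concentrated} there are $\tilde g_{ab}\in V$ with $\|g_{ab}-\tilde g_{ab}\|_{L^2}\le4e^{-K\ell/2}$. The matrix $\widetilde U:=(\Phi_{jp}(\tilde g_{ab}))$ has rank at most $\dim V$. By~\eqref{e:near-characters} and the choice of $K$, its entries differ from those of $U$ by at most $\frac14+16e^{-\ell}\le\frac12$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $\widetilde U$. Then
$$
(|\mathcal R|-\operatorname{rank}\widetilde U)\,TP=\|\Pi U\|_{\mathrm{HS}}^2\le\|U-\widetilde U\|_{\mathrm{HS}}^2\le\tfrac14|\mathcal R|\,TP.
$$
Using~\eqref{e:pairs}, we conclude that
$$
\frac{3n\ell}{1600R^2}\le\frac34|\mathcal R|\le\dim V\le\frac{4n|Y'|}Q.
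$$
If a maximal $Q$-separated subset of $Y$ has $n'$ elements, then $|Y'|\le3Qn'$. Hence $n'\ge\ell/(6400R^2)\ge\Lambda R^{-3}$.\qed

\section{The gain over the zero bound}\label{s:zero}

We now prove Theorem~\ref{t:digits}. Fix $k\ge2$ and $\varepsilon\in(0,\frac12]$. In this section $M$ is large depending only on $k,\varepsilon$. Put
$$
w:=\lceil100k/\varepsilon\rceil,\qquad m:=w^2,\qquad R:=\lfloor M^{1/m}\rfloor,\qquad J:=2^{km},
$$
$$
\kappa:=\frac k{k-1}(2\delta-1)+\frac\varepsilon2,\qquad h:=\lceil\kappa m\rceil,\qquad\Lambda_j:=K^{mj}R^h\quad(0\le j\le J).
$$
Then $w<h\le3m$ and
\begin{equation}\label{e:parameters}
(1-\delta)m\ge\varepsilon m\ge100kw,\qquad2\Lambda_J\le R^{h+1},\qquad R^{lm}\le M^l\le2R^{lm}\quad(0\le l\le k).
\end{equation}
A number $s$ stands for the scale $R^s$. The interval $[lm,(l+1)m]$, $0\le l<k$, corresponds to the $l$-th digit, and we call it a \emph{level}.

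Let $u\in\ell^2_N$ be a unit vector supported on $\mathcal C_k$. Regard $\mathcal F_Nu$ as a periodic function on $\Z$, and put
$$
Y_j:=\{\xi\in\Z\colon|\mathcal F_Nu(\xi)|\ge e^{-\Lambda_j}\},\qquad\mathcal C:=\mathcal C_k+N\Z.
$$
The sets $Y_j$ increase with $j$. Also $Y_0\ne\emptyset$, because $\max|\mathcal F_Nu|\ge N^{-1/2}$. Our goal is to show that
\begin{equation}\label{e:goal}
Y_J\not\subset\mathcal C.
\end{equation}

\subsection{Dense scales}

Let $s\in\{0,\dots,km-1\}$, $A\ge1$, and $S\subset\Z$. Define $\Delta_s^A(S)$ to be the set of $\xi\in\Z$ such that
$$
S\cap B(\xi,AR^{s+h+2})\text{ has an $R^s$-separated subset with at least }R^{h-3}/A\text{ elements}.
$$
Informally, $S$ is nearly full around $\xi$ on the scales from $s$ to $s+h$.

\begin{lemm}\label{l:dense}
Let $0\le j<J$, $\xi\in Y_j$, and $0\le l<k$. Then $\xi\in\Delta^1_s(Y_{j+1})$ for at least $(1-\delta)m-1$ integers $s\in[lm,(l+1)m)$.
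\end{lemm}

\begin{proof}
Let $\mu$ be the measure on $\T$ obtained by placing, for each $x\in\mathcal C_k$, the mass $N^{-1/2}\e(-x\xi/N)u(x)$ at the point $M^lx/N$. It has total variation at most $1$ and is supported in $\bigcup_{a\in\mathcal A}[\frac aM,\frac{a+1}M]$. Moreover $\hat\mu(\eta)=\mathcal F_Nu(\xi+M^l\eta)$.

Apply Proposition~\ref{l:many-scales} with $\Lambda=\Lambda_j$. For each resulting index $i$ put $s:=lm+i$. We get at least $R^{h-3}$ points $\xi+M^l\eta\in Y_{j+1}$. By~\eqref{e:parameters} they are $R^s$-separated, and their distance to $\xi$ is at most $M^l\Lambda_{j+1}R^{i+1}\le R^{s+h+2}$.
\end{proof}

\subsection{Choosing a common set of scales}

The scales in Lemma~\ref{l:dense} depend on $\xi$. To multiply the counts at different scales we need to remove this dependence. For $\Sigma=\{s_1<\dots<s_n\}\subset\{0,\dots,km-1\}$ put
$$
\Delta^A_\Sigma:=\Delta^A_{s_n}\circ\dots\circ\Delta^A_{s_1},
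$$
with $\Delta^A_\emptyset$ the identity. The set $\Delta^A_\Sigma(S)$ increases with $A$ and with $S$, and it is empty if $S$ is. The pigeonhole principle and induction on $n$ give
\begin{equation}\label{e:colors}
\Delta^A_\Sigma(Z_1\cup\dots\cup Z_J)\subset\Delta^{JA}_\Sigma(Z_1)\cup\dots\cup\Delta^{JA}_\Sigma(Z_J).
\end{equation}

\begin{lemm}\label{l:pattern}
There are sets $\Sigma,\Gamma\subset\{0,\dots,km-1\}$ such that
\begin{enumerate}
\item[(a)] $\Sigma$ is $w$-separated and $\Delta^R_\Sigma(Y_J)\ne\emptyset$;
\item[(b)] $\Gamma$ has at least $(1-\delta)m-1$ elements in $[lm,(l+1)m)$ for each $0\le l<k$;
\item[(c)] $\Sigma\cap[s,s+w)\ne\emptyset$ for every $s\in\Gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $A_0:=1$ and $A_{j+1}:=JA_j+1$. Then $A_J\le R$ for large $M$. Define the \emph{weight} of $\Sigma$ as $\sum_{s\in\Sigma}2^s$. Let $\omega_j$ be the largest weight of a $w$-separated set $\Sigma$ with $\Delta^{A_j}_\Sigma(Y_j)\ne\emptyset$. The empty set qualifies, so
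$$
0\le\omega_0\le\dots\le\omega_J\le J-1.
$$
Hence $\omega_j=\omega_{j+1}$ for some $j<J$. Fix this $j$ and a set $\Sigma$ attaining $\omega_j$. Then (a) holds.

Color each $\xi\in Y_j$ by the set $\{s\colon\xi\in\Delta^1_s(Y_{j+1})\}$. There are at most $J$ colors. Put $A:=JA_j$. By~\eqref{e:colors}, some color class $Z$ has $\Delta^A_\Sigma(Z)\ne\emptyset$. Let $\Gamma$ be its color. Since $Z\ne\emptyset$, Lemma~\ref{l:dense} gives (b).

Suppose that (c) fails for some $s\in\Gamma$. Then $\Sigma=\Sigma^-\cup\Sigma^+$ with $\Sigma^-\subset[0,s)$ and $\Sigma^+\subset[s+w,km)$. Every point of $\Delta^A_{\Sigma^-}(Z)$ lies within
$$
A\sum_{s'<s}R^{s'+h+2}\le AR^{s+h+2}
$$
of $Z$, and $Z\subset\Delta^1_s(Y_{j+1})$. Therefore $\Delta^A_{\Sigma^-}(Z)\subset\Delta_s^{A+1}(Y_{j+1})$, and so
$$
\emptyset\ne\Delta^A_\Sigma(Z)\subset\Delta^{A_{j+1}}_{\Sigma^+\cup\{s\}}(Y_{j+1}).
$$
The set $\Sigma^+\cup\{s\}$ is $w$-separated and has larger weight than $\Sigma$. This contradicts $\omega_{j+1}=\omega_j$.
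\end{proof}

\subsection{The constraint from one digit}

The next lemma is where we use that the frequency set has only $M^\delta$ choices for each digit.

\begin{lemm}\label{l:one-digit}
Assume that $\Delta^R_\Sigma(\mathcal C)\ne\emptyset$, and let $H:=\bigcup_{s\in\Sigma}[s,s+h]\subset\mathbb R$. Then the intersection of $H$ with each level has measure at most $\delta m+8|\Sigma|+5$.
\end{lemm}

\begin{proof}
Denote the level by $[\alpha,\alpha']=[lm,(l+1)m]$, and put $E:=\mathcal C+[-R^\alpha,R^\alpha]$. Then $E\subset M^l(\mathcal A+[-1,2])+M^{l+1}\Z$. So for every interval $I$ with $|I|\ge M^{l+1}$,
\begin{equation}\label{e:sparse}
|E\cap I|\le9M^{\delta-1}|I|\le9R^{-(1-\delta)m}|I|.
\end{equation}
Let $s_1<\dots<s_n$ be the elements of $\Sigma$ which are at most $\alpha'$. Put $S_0:=\mathcal C$, $\tau_0:=\alpha$, $\gamma_0:=0$, and
$$
S_i:=\Delta^R_{s_i}(S_{i-1}),\qquad\tau_i:=\max(\tau_{i-1},s_i+h),\qquad\gamma_i:=\gamma_{i-1}+(s_i-\tau_{i-1})_+.
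$$
Then $S_n\ne\emptyset$. Adding up the lengths of the gaps of $H$ in the level gives
\begin{equation}\label{e:uncovered}
\big|[\alpha,\alpha']\setminus H\big|=\gamma_n+(\alpha'-\tau_n)_+.
\end{equation}
With $\rho_i:=(i+1)R^{\tau_i+3}$, we claim that
\begin{equation}\label{e:induction}
|E\cap B(\xi,\rho_i)|\ge R^{\tau_i-\gamma_i-8i}\qquad\text{for all }\xi\in S_i.
\end{equation}
This is clear for $i=0$. Let $i\ge1$ and $\xi\in S_i$. Then $S_{i-1}\cap B(\xi,R^{s_i+h+3})$ contains an $R^{s_i}$-separated set of at least $R^{h-4}$ points. Put $v:=(\tau_{i-1}-s_i)_+$. List these points in increasing order and keep every $R^{4+v}$-th one, starting with the first. At least $R^{(h-v)_+-8}$ points remain.

The remaining points are separated by at least $R^{\tau_{i-1}+4}>2\rho_{i-1}$. So the balls of radius $\rho_{i-1}$ around them are disjoint, and they lie in $B(\xi,\rho_i)$. Since
$(h-v)_+=(\tau_i-\gamma_i)-(\tau_{i-1}-\gamma_{i-1})$, the claim follows by induction.

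Finally take $\xi\in S_n$ and $I=B(\xi,R^{\max(\tau_n,\alpha')+4})$. Comparing~\eqref{e:sparse} with~\eqref{e:induction} gives
$$
(1-\delta)m\le\gamma_n+(\alpha'-\tau_n)_++8n+5.
$$
By~\eqref{e:uncovered} this proves the lemma.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{t:digits}]
Suppose that~\eqref{e:goal} fails. Take $\Sigma,\Gamma$ from Lemma~\ref{l:pattern}. Then $\Delta^R_\Sigma(\mathcal C)\ne\emptyset$ and $|\Sigma|\le kw+1$. Let $H$ be as in Lemma~\ref{l:one-digit}, and put
$$
\Gamma':=\bigcup_{s\in\Gamma}[s+w-1,s+w],\qquad h':=h-w>0.
$$
Property (c) gives
\begin{equation}\label{e:extends}
\Gamma'+[0,h']\subset H.
\end{equation}
By property (b), Lemma~\ref{l:one-digit}, and~\eqref{e:parameters}, each level $I$ satisfies
$$
|\Gamma'\cap I|\ge m_-:=(1-\delta)m-w>0,\qquad|H\cap I|\le m_+:=\delta m+9kw<m.
$$
We claim that
\begin{equation}\label{e:budget}
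h'\le\frac k{k-1}(m_+-m_-).
\end{equation}
Let $z_l$ be the largest point of $\Gamma'$ in the level $[lm,(l+1)m]$. There are two cases.
\begin{enumerate}
\item For some $l$ we have $z_l+h'\le(l+1)m$. Then this level contains the interval $(z_l,z_l+h']\subset H\setminus\Gamma'$. So $m_-+h'\le m_+$, which implies~\eqref{e:budget}.
\item Otherwise, for each $l=0,\dots,k-2$, the connected component $H_l$ of $H$ containing $z_l$ also contains $(l+1)m$. No component contains a whole level, since $m_+<m$. Hence $H_l\subset(lm,(l+2)m)$, and $H_0,\dots,H_{k-2}$ are distinct. By~\eqref{e:extends}, the interval $(\max H_l-h',\max H_l]$ lies in $H_l\setminus\Gamma'$. Therefore
$$
km_+\ge|H\cap[0,km]|\ge km_-+(k-1)h',
$$
which is~\eqref{e:budget}.
\end{enumerate}
Now $h'\ge\kappa m-w$ and $m_+-m_-\le(2\delta-1)m+10kw$. So~\eqref{e:budget} gives $\varepsilon m/2\le21kw$, contradicting~\eqref{e:parameters}. This proves~\eqref{e:goal}.

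Since $u$ was arbitrary, we get $r_k^2\le1-e^{-2\Lambda_J}$. Moreover $2\Lambda_J\le R^{h+1}\le M^{\kappa+\varepsilon/4}$. Thus $r_k\le1-\exp(-M^{\kappa+\varepsilon/2})$ for large $M$.
\end{proof}

\section{Sharpness of the exponents}\label{s:sharp}

\subsection{Interval alphabets}

We test the operator on products of functions of one digit, as in \cite[Proposition~3.17]{DJ17} and~\cite{Ka}. Part~(2) of the next statement is a variant of \cite[Theorem~1]{Ka}. We include it because we need a version which is uniform in $\delta$.

\begin{prop}\label{l:interval}
Let $\mathcal A=\{0,\dots,L-1\}$. Then for all $k$:
\begin{enumerate}
\item if $t\le\frac12$, then $r_k\ge t^{k/2}e^{-3kt^2}$;
\item if $t\ge50$, then $r_k^2\ge(1-e^{-t/4})^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Given coefficients $(c_a)_{a\in\mathcal A}$, define $u$ supported on $\mathcal C_k$ by $u(\sum_ja_jM^j)=\prod_jc_{a_j}$. Then
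\begin{equation}\label{e:product}
\mathcal F_Nu(\xi)=N^{-1/2}\prod_{s=1}^k\phi(\xi/M^s),\qquad\phi(x):=\sum_{a\in\mathcal A}c_a\e(-ax).
\end{equation}

(1) Take $c_a=1$. For $\xi\in\mathcal C_k$, the fractional part $x$ of $\xi/M^s$ is at most $\frac{L-1}{M-1}\le\frac LM$. So $Lx\le t\le\frac12$ and
$$
|\phi(x)|=\Big|\frac{\sin\pi Lx}{\sin\pi x}\Big|\ge L\Big(1-\frac{\pi^2t^2}6\Big)\ge Le^{-3t^2}.
$$
Thus $|\mathcal F_Nu|\ge t^{k/2}e^{-3kt^2}$ on $\mathcal C_k$, while $u=\indic_{\mathcal C_k}$.

(2) Put $n:=\lceil8M/L\rceil$, $\ell:=\lfloor t/9\rfloor$, and $x_0:=L/(2M)$. Since $\ell(n-1)\le L-1$, we may take
$$
\phi(x)=\Big(\frac1n\sum_{a=0}^{n-1}\e(-a(x-x_0))\Big)^\ell.
$$
As $\phi(x_0)=1$, for each $y\in[0,1)$ we have
$$
\sum_{b=0}^{M-1}\Big|\phi\Big(\frac{b+y}M\Big)\Big|^2=M\sum_a|c_a|^2\ge\frac ML.
$$
On the other hand, $|\phi(x)|\le(2n\|x-x_0\|_\T)^{-\ell}$. So the terms with $b\notin\mathcal A$ add up to at most
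$$
2\cdot64^{-\ell}\sum_{j\ge0}(1+2j/L)^{-2}\le2L\cdot64^{-\ell}.
$$
They make up a fraction at most $2t\cdot64^{-\ell}\le e^{-t/4}$ of the whole sum. Now sum the squared modulus of~\eqref{e:product} over the digits of $\xi\in\mathcal C_k$, starting with the most significant one. This gives $\|\indic_{\mathcal C_k}\mathcal F_Nu\|^2\ge(1-e^{-t/4})^k\|u\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound in~\eqref{e:main-1} is Proposition~\ref{l:pressure}. The upper bound follows from Proposition~\ref{l:interval}(1) when $t\le\frac12$. For $\frac12<t\le1$ it follows from \cite[Proposition~3.17]{DJ17}, which states that $\beta\le\frac12-\delta+Ct/\log M$ for interval alphabets with $t\le4$.

For the lower bound in~\eqref{e:main-2}, choose $k$ with $\frac1{k-1}\le\frac\varepsilon4$ and apply Theorem~\ref{t:digits} with $\varepsilon/4$ in place of $\varepsilon$. By~\eqref{e:beta}, for large $M$,
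$$
\beta\ge\frac{1-r_k}{k\log M}\ge\frac{\exp(-M^{2\delta-1+\varepsilon/2})}{k\log M}\ge\exp(-M^{2\delta-1+\varepsilon}).
$$
The upper bound follows from Proposition~\ref{l:interval}(2) when $t\ge50$. For $t<50$ it suffices to note that $r_k\ge N^{-1/2}$, so $\beta\le\frac12$.
\end{proof}

\subsection{A fixed number of digits}

We finish by showing that the factor $\frac k{k-1}$ in Theorem~\ref{t:digits} is necessary. The idea is to fit $k-1$ digits of an interval alphabet in a larger base inside $k$ digits in base $M$.

\begin{prop}\label{l:sharp-k}
Let $k\ge2$ and let $\delta_0\in(\frac12,1)$ be rational. There is a sequence of pairs $(M,\mathcal A)$ with $M\to\infty$ and $\delta\to\delta_0$ such that
$$
r_k\ge1-k\exp\big(-\tfrac14M^{\frac k{k-1}(2\delta_0-1)}\big).
$$
\end{prop}

\begin{proof}
Write $\delta_0=1-g/D$, where $g,D$ are positive multiples of $k-1$. For a large integer $q$ put $M:=q^D$. Let $\mathcal A$ consist of the numbers whose $D$ digits in base $q$ include $g$ consecutive zeros. Then $q^{D-g}\le|\mathcal A|\le Dq^{D-g}$, so $\delta\to\delta_0$ as $q\to\infty$.

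Put $D':=(kD-2g)/(k-1)\ge D$. Let $\mathcal C'$ be the Cantor set with $k-1$ digits, base $M':=q^{D'}$, and alphabet $\mathcal A':=\{0,\dots,q^{D'-g}-1\}$. It lies in $\Z_{N'}$, where $N':=(M')^{k-1}=q^{-2g}N$. Define $\iota:\ell^2_{N'}\to\ell^2_N$ by
$$
\iota v(x):=\begin{cases}q^{-g/2}\,v(q^{-g}x\bmod N'),&q^g\mid x,\\0,&\text{otherwise}.\end{cases}
$$
This is an isometry, and summing a geometric series shows that $\mathcal F_N\iota=\iota\mathcal F_{N'}$.

Suppose that $v$ is supported on $\mathcal C'$ and $\iota v(x)\ne0$. Then the digits of $x$ in base $q$ vanish in the positions $[lD',lD'+g)$ for $l=0,\dots,k-1$. Since $0\le l(D'-D)\le D-2g$, these positions lie in $[lD,(l+1)D)$. Hence $x\in\mathcal C_k$. It follows that
$$
r_k\ge\|\indic_{\mathcal C'}\mathcal F_{N'}\indic_{\mathcal C'}\|.
$$
It remains to apply Proposition~\ref{l:interval}(2) to $(M',\mathcal A')$, for which
$|\mathcal A'|^2/M'=q^{D'-2g}=M^{\frac k{k-1}(2\delta_0-1)}$.
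\end{proof}

\begin{thebibliography}{JZZ26}

\bibitem[AB77]{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem[BD18]{BD} J. Bourgain and S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. \textbf{187} (2018), 825--867.

\bibitem[Co25]{Co} A. Cohen, \emph{Fractal uncertainty for discrete two-dimensional Cantor sets}, Anal. PDE \textbf{18} (2025), 743--772.

\bibitem[CD26]{CD} A. Cohen and S. Dyatlov, \emph{A $1/40$ spectral gap for surfaces with $\delta=1/2$}, arXiv:2609.30261.

\bibitem[Dy19]{Dy} S. Dyatlov, \emph{An introduction to fractal uncertainty principle}, J. Math. Phys. \textbf{60} (2019), 081505.

\bibitem[DJ17]{DJ17} S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. \textbf{354} (2017), 269--316; arXiv:1608.02238.

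\bibitem[DJ18]{DJ18} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

\bibitem[Ed23]{Ed} R. Edwin, UROP+ final paper, MIT, 2023.

\bibitem[EH21]{EH} S. Eswarathasan and X. Han, \emph{Fractal uncertainty principle for discrete Cantor sets with random alphabets}, arXiv:2107.08276.

\bibitem[Hu21]{Hu} N. Hu, \emph{Fractal uncertainty principles for ellipsephic sets}, thesis, 2021.

\bibitem[JZZ26]{JZZ} L. Jin, A. Zhang, and H. Zhang, \emph{Anisotropic 2D FUP and quantum open baker's map}, arXiv:2606.23160.

\bibitem[JZ20]{JZ} L. Jin and R. Zhang, \emph{Fractal uncertainty principle with explicit exponent}, Math. Ann. \textbf{376} (2020), 1031--1057.

\bibitem[Ka24]{Ka} A. Kangabire, \emph{Bounds on the fractal uncertainty exponent and a spectral gap}, arXiv:2406.06815.

\bibitem[LS25]{LS} C.-K. Lai and R. Shi, \emph{When is the fractal uncertainty principle for discrete Cantor sets most uncertain?}, arXiv:2501.00864.

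\bibitem[LZ26]{LZ} Z. Li and H. Zhang, \emph{Discrete FUP for Cantor sets in higher dimension}, arXiv:2612.01951.

\bibitem[Na94]{Na} F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.

\end{thebibliography}

\end{document}
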